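\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Bounds for Alphabetic Codes and Binary Search Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alphabetic codes describe how to search an ordered set by comparisons. Bruno,
De Prisco, De Santis and Vaccaro showed that one can build, in linear time, an
alphabetic code whose average length satisfies a bound stronger than those of
Yeung and of Dagan \textit{et al.} We give a short and self-contained proof of
their theorem. The code comes from one rule: find the weighted median, halve its
weight, attach it to the lighter side, and recurse. The same proof covers dyadic
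and non-dyadic distributions. We also recover the resulting bound on the cost of
binary search trees.
\end{abstract}

\section{Introduction}

A procedure that locates an element of an ordered set by yes/no comparisons can
be drawn as a binary tree whose leaves respect the order. The root-to-leaf paths
form an \textit{alphabetic code}, and the average length of the code is the
expected number of comparisons. If a comparison may also report equality, one
obtains a \textit{binary search tree}. The survey \cite{survey} and the book
\cite{knuth} describe these structures and their applications.

Optimal alphabetic codes on $m$ symbols can be found in time $O(m\log m)$
\cite{hutucker}, and optimal search trees on $n$ keys in time $O(n^2)$
\cite{knuth}. A long line of work, beginning with \cite{gm}, asks instead for
\textit{linear-time} constructions with an explicit guarantee in terms of the
entropy. The subject of this paper is the guarantee obtained by Bruno, De Prisco,
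De Santis and Vaccaro \cite{bddv}. The bounds below are theirs; our contribution
is a simpler construction and proof.

\section{Preliminaries}

Let $s_1\prec\dots\prec s_m$, with $m\geq 2$, be symbols with probability
distribution $\phi=(\phi_1,\dots,\phi_m)$. Logarithms are to base $2$, and
$H(\phi)=-\sum_i\phi_i\log\phi_i$, with $0\log 0=0$. We call $\phi$
\textit{dyadic} if all its nonzero entries are powers of $2$.

We represent an alphabetic code $C$ by a binary tree in which every internal node
has two children and the leaves, from left to right, are $s_1,\dots,s_m$. If
$\ell_i$ is the depth of $s_i$, the average length of $C$ is
$\mathbb{E}[C]=\sum_i\phi_i\ell_i$. An internal node \textit{separates} $s_c$
from $s_{c+1}$ if $s_c$ is the last leaf of its left subtree. Every internal node
separates exactly one pair of neighbors, and every pair of neighbors is separated
by exactly one node, namely their lowest common ancestor.

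Two abbreviations will be useful. The first is
\begin{equation}\label{M}
M(\phi)=\sum_{i=1}^{m-1}\max(\phi_i,\phi_{i+1})
       =2-\phi_1-\phi_m-\sum_{i=1}^{m-1}\min(\phi_i,\phi_{i+1}),
\end{equation}
where the equality comes from $\max(x,y)+\min(x,y)=x+y$. The second is
\begin{equation}\label{delta}
\delta(x)=x\,\bigl(1-\log x-\lceil-\log x\rceil\bigr)\quad\text{for }0<x\leq1,
\qquad \delta(0)=0.
\end{equation}
Note that $0\leq\delta(x)\leq x$. As in \cite{bddv}, arithmetic operations,
comparisons and rounded logarithms have unit cost, and a code is output as a tree.

\section{The contribution in perspective}

Gilbert and Moore \cite{gm} constructed alphabetic codes of average length less
than $H(\phi)+2$. Yeung \cite{yeung} lowered this bound to
$H(\phi)+2-\phi_1-\phi_m-\delta(\phi_1)-\delta(\phi_m)$, and Dagan
\textit{et al.} \cite{dagan} gave the bound $H(\phi)+M(\phi)$. The main result of
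Bruno \textit{et al.} \cite[Theorem 3 and Corollary 4.1]{bddv} achieves both
savings at once. For $\phi_1,\phi_m>0$, it provides in time $O(m)$ a code with
\begin{align}
\mathbb{E}[C]&\leq H(\phi)+2-\phi_1\bigl(2-\log\phi_1-\lceil-\log\phi_1\rceil\bigr)
 -\phi_m\bigl(2-\log\phi_m-\lceil-\log\phi_m\rceil\bigr)
 -\sum_{i=1}^{m-1}\min(\phi_i,\phi_{i+1})\nonumber\\
&=H(\phi)+M(\phi)-\delta(\phi_1)-\delta(\phi_m).\label{main}
\end{align}
The case $\phi_1=\phi_m=1/2$ must be left out, since there no code satisfies
(\ref{main}); see Remark \ref{exception}.

The only earlier proof of (\ref{main}) that we know is the one in \cite{bddv}. It
inserts a dummy symbol between every two neighbors, assigns lengths to the $2m-1$
symbols, and verifies Nakatsu's criterion \cite{nakatsu} for the existence of a
code with those lengths. It then builds the tree from the binary expansions of
Nakatsu's truncated sums, using a lemma on their bitwise XOR, and prunes the dummy
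leaves. Dyadic distributions are reached by a limiting argument.

Our proof needs none of these steps. We start from the weight-balancing rule
studied by Rissanen \cite{rissanen} and Horibe \cite{horibe}, which cuts a list
next to its weighted median. Under that rule, the part that receives the median
may carry more than half of the weight. We therefore \textit{halve the weight of
the median}. Each part now carries at most half, and the price is one bit, paid by
one symbol next to the cut. These payments add up to at most $M(\phi)$.

Several ingredients are classical. Charging a cut with the larger of the two
adjacent probabilities goes back to Horibe's analysis \cite{horibe}. That analysis
concerns the average length, whereas the halving step bounds each length
separately, which is what yields the rounding terms in (\ref{main}). Bounding
depths through a quantity that halves at each level is the principle of \cite{gm}
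and of Mehlhorn's bisection method \cite{mehlhorn}. For the running time we use
Fredman's two-sided search \cite{fredman}, as \cite{bddv} does, and we include its
analysis.

Section \ref{alpha} proves (\ref{main}), and Section \ref{bst} treats search
trees. The Appendix derives two side results of \cite{bddv} from the same
algorithm.

\section{On Alphabetic codes}\label{alpha}

Given weights $w_1,\dots,w_m\geq0$, we set $u_i=w_i$ for every $i$ and call
Split$(1,m)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Split$(a,b)$}\label{split}
\lIf{$a=b$}{\Return the leaf $s_a$}
Let $W=u_a+\dots+u_b$, and let $j\geq a$ be the first index with
$u_a+\dots+u_j\geq W/2$\;
Let $A=u_a+\dots+u_{j-1}$ and $B=u_{j+1}+\dots+u_b$\;
\leIf{$A\leq B$ and $j<b$}{$c\gets j$}{$c\gets j-1$}
$u_j\gets u_j/2$\;
\Return a node with left subtree Split$(a,c)$ and right subtree Split$(c+1,b)$\;
\end{algorithm}

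If $j=a$ then $c=a$, and if $j=b$ then $c=b-1$. Hence both parts are always
nonempty, and the output is an alphabetic code. Let $\ell_i$ be the depth of $s_i$
in it, and let $h_i$ be the number of times that $u_i$ is halved.

\begin{lemma}\label{halving}
For every $i$, and for every probability distribution $\phi$,
\begin{align}
w_i\,2^{-h_i}&\leq 2^{-\ell_i}\,(w_1+\dots+w_m),\label{depth}\\
\sum_{i=1}^m\phi_i h_i&\leq M(\phi).\label{charge}
\end{align}
\end{lemma}

\begin{proof}
In a call with $a<b$, the choice of $j$ gives $A\leq W/2$ and $B\leq W/2$. The
symbol $s_j$ joins a side of weight $\min(A,B)$; this is also true when $j=b$,
because then $B=0$. The part containing $s_j$ is therefore passed on with weight
\[
\min(A,B)+\frac{u_j}{2}\leq\frac{A+B+u_j}{2}=\frac W2,
\]
where $u_j$ is the value before the halving. The other part has weight $A$ or $B$.
Thus each recursive call starts with at most half the weight with which its caller
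started. The call that returns $s_i$ has depth $\ell_i$ and weight $w_i2^{-h_i}$,
which proves (\ref{depth}).

The node that separates $s_c$ from $s_{c+1}$ halves one of $u_c$ and $u_{c+1}$, so
it contributes at most $\max(\phi_c,\phi_{c+1})$ to $\sum_i\phi_ih_i$. Summing
over $c$ proves (\ref{charge}).
\end{proof}

\begin{lemma}\label{time}
The call \emph{Split}$(1,m)$ can be executed in time $O(m)$.
\end{lemma}

\begin{proof}
Precompute the sums $F_t=w_1+\dots+w_t$. A halved symbol lies next to a cut, so it
is first or last in every later call that contains it. Hence, at the start of
Split$(a,b)$, we have $u_a+\dots+u_t=u_a+F_t-F_a$ for $a\leq t<b$. Each sum in the
algorithm, and each test ``is $j\leq t$?'', thus takes constant time.

For $d=1,2,4,\dots$, test whether $j$ is among the first $d$ or the last $d$
indices of $[a,b]$. At the first success, find $j$ by binary search among those
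$d$ indices. If the two parts have $p\leq q$ symbols, then $j$ is among the first
or the last $p+1$ indices, so the node costs $O(1+\log p)$.

The sum of $1+\log p$ over the internal nodes of a tree with $n$ leaves is at most
$2(n-1)-\log n$. This is clear for $n=1$. For $n=p+q$ it follows by induction,
since $2q\geq n$ and
\[
\bigl(2(p-1)-\log p\bigr)+\bigl(2(q-1)-\log q\bigr)+1+\log p
=2(n-1)-\log(2q).\qedhere
\]
\end{proof}

To obtain (\ref{main}), we round the probabilities down to powers of $2$.

\begin{theorem}\label{maintheorem}
Let $\phi=(\phi_1,\dots,\phi_m)$ be a probability distribution in which $\phi_1$
and $\phi_m$ are positive and not both equal to $1/2$. Then an alphabetic code
satisfying (\ref{main}) can be constructed in time $O(m)$.
\end{theorem}

\begin{proof}
Put $k_i=\lceil-\log\phi_i\rceil$ whenever $\phi_i>0$. If $\phi$ is dyadic, the
hypothesis gives $\phi_1+\phi_m<1$; in that case choose one index $r\neq1,m$ with
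$\phi_r>0$, and increase $k_r$ by one. Run the algorithm with $w_i=2^{-k_i}$ if
$\phi_i>0$, and $w_i=0$ otherwise. By Lemma \ref{time} this takes time $O(m)$.

We have $w_i\leq\phi_i$ for all $i$, with strict inequality at least once, so
$\sum_iw_i<1$. For $\phi_i>0$, inequality (\ref{depth}) then gives
$2^{-k_i-h_i}<2^{-\ell_i}$. The exponents are integers, and hence
\begin{equation}\label{length}
\ell_i\leq k_i-1+h_i.
\end{equation}
Averaging and using (\ref{charge}), we get
\begin{equation}\label{average}
\mathbb{E}[C]\leq\sum_{i:\phi_i>0}\phi_i(k_i-1)+M(\phi).
\end{equation}
By (\ref{delta}), each term $\phi_i(k_i-1)$ equals
$-\phi_i\log\phi_i-\delta(\phi_i)$, except that the term of index $r$, if there is
one, equals $-\phi_r\log\phi_r$. Dropping the nonnegative savings $\delta(\phi_i)$
for $1<i<m$ gives (\ref{main}).
\end{proof}

As an example, take $\phi=(0.25,\,0.1,\,0.35,\,0.05,\,0.25)$, so that
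$k=(2,4,2,5,2)$. In units of $1/32$, the weights change from level to level as
follows, with the newly halved ones in bold:
\[
(8,2,8,1,8)\ \to\ (8,2\mid\mathbf{4},1,8)\ \to\
(\mathbf{4}\mid2\mid4,1\mid\mathbf{4})\ \to\
(4\mid2\mid\mathbf{2}\mid1\mid4).
\]
The codewords are $00,01,100,101,11$. Here $h=(1,0,2,0,1)$, and the bounds
(\ref{length}) on the five lengths are $2,3,3,4,2$.

\begin{remark}\label{exception}
The excluded case is a true exception. Let $\phi_1=\phi_m=1/2$. For $m=2$ the
right-hand side of (\ref{main}) is $1/2$, while $\mathbb{E}[C]=1$. For $m\geq3$ it
is $1$, while $\mathbb{E}[C]\geq3/2$, because $s_1$ and $s_m$ cannot both have
depth $1$. The statements in \cite{bddv} do not mention this case, but their
proofs do not cover it: one needs a nonzero entry that is not a power of $2$, and
the other needs at least four positive entries. Theorem \ref{maintheorem} thus
establishes (\ref{main}) for every distribution with $\phi_1,\phi_m>0$ for which
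it is true.
\end{remark}

Null probabilities at the two ends need no separate construction.

\begin{corollary}\label{general}
For every $\phi$, one can construct in time $O(m)$ an alphabetic code with
$\mathbb{E}[C]\leq H(\phi)+M(\phi)$. If $\phi$ is non-dyadic, one can achieve
\begin{equation}\label{all}
\mathbb{E}[C]\leq H(\phi)+M(\phi)-\sum_{i=1}^m\delta(\phi_i).
\end{equation}
\end{corollary}

\begin{proof}
With $w=\phi$, inequality (\ref{depth}) gives $\ell_i\leq-\log\phi_i+h_i$ whenever
$\phi_i>0$, and the first claim follows from (\ref{charge}). For non-dyadic
$\phi$, the derivation of (\ref{average}) uses no assumption on $\phi_1$ or
$\phi_m$, and (\ref{average}) is the same as (\ref{all}).
\end{proof}

The bound (\ref{all}) is the estimate of \cite[Remark 2]{bddv} in our notation.
Keeping only the savings $\delta(\phi_i)$ of the first and last nonzero entries
shows that it implies \cite[Theorem 4]{bddv}.

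\section{On Binary search trees}\label{bst}

Let $x_1\prec\dots\prec x_n$ be keys, with $n\geq1$, and let
$\sigma=(p_0,q_1,p_1,\dots,q_n,p_n)$ be a probability distribution. Here $q_i$ is
the probability of searching for $x_i$, and $p_0,\dots,p_n$ are the probabilities
of the $n+1$ gaps around the keys. We name leaves by their probabilities. A binary
search tree $T$ has the keys as internal nodes and the gaps as leaves, with
in-order sequence $p_0,x_1,p_1,\dots,x_n,p_n$. Its cost $\mathbb{E}[T]$ is the
expected number of comparisons: a key at depth $d$ needs $d+1$ of them, and a gap
at depth $d$ needs $d$.

The passage from codes to search trees is due to De Prisco and De Santis
\cite{dd}, with the analysis corrected in \cite[Theorem 5]{bddv}. We include it
for completeness.

\begin{lemma}\label{convert}
An alphabetic code $C$ for $\sigma$ can be turned, in time $O(n)$, into a binary
search tree $T$ with
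\[
\mathbb{E}[T]\leq\mathbb{E}[C]-\sum_{i=1}^n\bigl(q_i+\min(p_{i-1},p_i)\bigr).
\]
\end{lemma}

\begin{proof}
Two nodes separate the leaf $q_i$ from its neighbors $p_{i-1}$ and $p_i$. One is
its parent $y_i$, and the other is a higher ancestor $z_i$. These $2n$ nodes are
distinct, and they are all the internal nodes. For every $i$, store $x_i$ in
$z_i$, delete the leaf $q_i$, and replace $y_i$ by its remaining child. The
in-order sequence becomes $p_0,x_1,p_1,\dots,x_n,p_n$. One traversal finds all the
$y_i$ and $z_i$, so the time is $O(n)$.

The node $z_i$ was at least two levels above $q_i$, so the search for $x_i$ saves
at least one comparison. Also, $y_i$ was an ancestor of $p_{i-1}$ or of $p_i$, so
its removal saves one comparison for that gap. Adding these savings gives the
claim.
\end{proof}

The resulting bound takes a compact form in terms of the local spreads
\[
R_i=\max(p_{i-1},q_i,p_i)-\min(p_{i-1},q_i,p_i).
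\]

\begin{theorem}\label{bsttheorem}
For every $\sigma$, one can construct in time $O(n)$ a binary search tree with
\begin{equation}\label{bstbound}
\mathbb{E}[T]\leq H(\sigma)+M(\sigma)-\sum_{i=1}^n\bigl(q_i+\min(p_{i-1},p_i)\bigr)
=H(\sigma)+\sum_{i=1}^nR_i.
\end{equation}
If $p_0$ and $p_n$ are positive and not both equal to $1/2$, the bound can be
lowered by $\delta(p_0)+\delta(p_n)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{convert} to the code of Corollary \ref{general}, or to that of
Theorem \ref{maintheorem} for the last claim. To check the equality, let
$p\leq p'$ be the values $p_{i-1},p_i$ in increasing order. The terms belonging to
the key $x_i$ add up to
\[
\max(p,q_i)+\max(p',q_i)-q_i-p=\max(p',q_i)-\min(p,q_i)=R_i.\qedhere
\]
\end{proof}

By (\ref{M}), the middle expression in (\ref{bstbound}) is the bound on search
trees stated in \cite[Section V]{bddv}.

\section*{Appendix: Two further bounds}

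Nothing above depends on this appendix. The next two results are Theorem 2 and
Corollary 4.2 of \cite{bddv}; the first is derived there from \cite{yeung}. Let
$g_i$ be the number of neighbors of $s_i$, so that $g_1=g_m=1$ and $g_i=2$
otherwise. Only a node that separates $s_i$ from a neighbor can halve $u_i$, and
therefore $h_i\leq g_i$.

\begin{corollary}
If $\phi$ is dyadic with positive entries, one can construct in time $O(m)$ an
alphabetic code with $\mathbb{E}[C]\leq H(\phi)+1-\phi_1-\phi_m$.
\end{corollary}

\begin{proof}
Take $w=\phi$, so that $\ell_i\leq-\log\phi_i+h_i$ by (\ref{depth}). If $h_i=g_i$,
then the parent of $s_i$ halves $u_i$. Just before it does so, we have
$u_i<W\leq2^{-(\ell_i-1)}$, since the other weights are positive. Hence the bound
on $\ell_i$ is strict in this case. Whether $h_i<g_i$ or $h_i=g_i$, integrality
gives $\ell_i\leq-\log\phi_i+g_i-1$. Averaging proves the claim.
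\end{proof}

\begin{corollary}
If, in Theorem \ref{maintheorem}, also $\phi_2,\phi_{m-1}>0$, then the bound
(\ref{main}) can be lowered by $\phi_1e_1+\phi_me_m$, where
\[
e_1=\max\bigl(0,\lceil-\log\phi_1\rceil-\lceil-\log\phi_2\rceil-2\bigr),\qquad
e_m=\max\bigl(0,\lceil-\log\phi_m\rceil-\lceil-\log\phi_{m-1}\rceil-2\bigr).
\]
\end{corollary}

\begin{proof}
We may assume that $e_1+e_m>0$, so that $\phi_1$ or $\phi_m$ is less than $1/8$.
If at most four powers of $2$ add up to $1$, each of them is at least $1/8$.
Hence, if $\phi$ is dyadic, it has at least five nonzero entries, and in the proof
of Theorem \ref{maintheorem} we can choose $r\notin\{1,2,m-1,m\}$.

The leaf $s_2$ descends from the parent of $s_1$, so
$\ell_1\leq\ell_2\leq k_2+1$ by (\ref{length}). Together with (\ref{length}) for
$i=1$, this gives $\ell_1\leq k_1-1+h_1-e_1$. By symmetry,
$\ell_m\leq k_m-1+h_m-e_m$. Using these two inequalities in the derivation of
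(\ref{average}) proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bddv} R. Bruno, R. De Prisco, A. De Santis, and U. Vaccaro, ``Bounds and
algorithms for alphabetic codes and binary search trees,'' \textit{IEEE Trans.
Inf. Theory}, vol. 70, no. 10, 2024. Statements are numbered as in
arXiv:2407.16443.

\bibitem{survey} R. Bruno, R. De Prisco, and U. Vaccaro, ``Old and new results on
alphabetic codes,'' arXiv:2504.05959, 2025.

\bibitem{dagan} Y. Dagan, Y. Filmus, A. Gabizon, and S. Moran, ``Twenty (simple)
questions,'' in \textit{Proc. 49th ACM STOC}, 2017; arXiv:1611.01655.

\bibitem{dd} R. De Prisco and A. De Santis, ``On binary search trees,''
\textit{Inf. Process. Lett.}, vol. 45, 1993.

\bibitem{fredman} M. L. Fredman, ``Two applications of a probabilistic search
technique: Sorting $X+Y$ and building balanced search trees,'' in \textit{Proc.
7th ACM STOC}, 1975.

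\bibitem{gm} E. N. Gilbert and E. F. Moore, ``Variable-length binary encodings,''
\textit{Bell Syst. Tech. J.}, vol. 38, 1959.

\bibitem{horibe} Y. Horibe, ``An improved bound for weight-balanced tree,''
\textit{Inf. Control}, vol. 34, 1977.

\bibitem{hutucker} T. C. Hu and A. C. Tucker, ``Optimal computer search trees and
variable-length alphabetical codes,'' \textit{SIAM J. Appl. Math.}, vol. 21, 1971.

\bibitem{knuth} D. E. Knuth, \textit{The Art of Computer Programming, Vol. 3:
Sorting and Searching}, 2nd ed. Addison-Wesley, 1998.

\bibitem{mehlhorn} K. Mehlhorn, ``A best possible bound for the weighted path
length of binary search trees,'' \textit{SIAM J. Comput.}, vol. 6, 1977.

\bibitem{nakatsu} N. Nakatsu, ``Bounds on the redundancy of binary alphabetical
codes,'' \textit{IEEE Trans. Inf. Theory}, vol. 37, 1991.

\bibitem{rissanen} J. Rissanen, ``Bounds for weight balanced trees,'' \textit{IBM
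J. Res. Dev.}, vol. 17, 1973.

\bibitem{yeung} R. W. Yeung, ``Alphabetic codes revisited,'' \textit{IEEE Trans.
Inf. Theory}, vol. 37, 1991.

\end{thebibliography}

\end{document}
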